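\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{mainlem}[lem]{Main Lemma}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[lem]{Example}

\begin{document}

\noindent{\Large\bf The Effective Nullstellensatz for\\[1mm] Linear Differential Operators}

\vspace{10mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
We determine the size of B\'ezout identities for linear partial differential operators. If operators of order at most $d$ in $n$ variables have no common nonzero solution, then $1$ is a left combination of them of order at most $(2d)^{2^{n-1}}$, and the exponent $2^{n-1}$ cannot be lowered. In particular the Weyl algebra has no simply exponential Nullstellensatz. The sparse Nullstellensatz also fails for $q$--commuting Laurent polynomials. Deciding whether a left ideal of the Weyl algebra contains $1$ is EXPSPACE--complete.}

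\section*{Introduction}

This paper asks whether the effective Nullstellensatz, in its dense or its sparse form, survives when polynomials are replaced by linear operators with variable coefficients.

Let $k$ be a field of characteristic zero. If $f_1,\dots,f_s\in k[x_1,\dots,x_n]$ have degree at most $d$ and generate the unit ideal, then $1=\sum g_if_i$ with $\deg g_if_i\le\max\{3,d\}^n$. This is Koll\'ar's sharp form \cite{Kollar} of Brownawell's theorem \cite{Brownawell}. Sombra \cite[Theorem 2]{Sombra} proved a sparse version for Laurent polynomials. If their joint Newton polytope $\cP$ has unmixed (normalized) volume $\cU$, the $g_if_i$ can be supported in $t\cP-a$, where $t=n^{2n+3}\,\cU^2$ and $a\in t\cP$. Sharp or nearly sharp bounds are now known on large classes of varieties and schemes \cite{Jelonek}, \cite{LMSZ}.

The significance of these results is that the unit ideal is much easier than a general ideal. Ideal membership needs doubly exponential degrees and is EXPSPACE--complete \cite{MM}, \cite{Mayr}. Recognizing the unit ideal takes only polynomial space, and even lies in the counting hierarchy \cite{AGS}.

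Now consider the Weyl algebra and its version with rational coefficients,
\[
A_n=k[x_1,\dots,x_n]\langle\partial_1,\dots,\partial_n\rangle
\ \subseteq\
B_n=k(x_1,\dots,x_n)\langle\partial_1,\dots,\partial_n\rangle .
\]
For $L_1,\dots,L_s\in B_n$, the system $L_1\varphi=\dots=L_s\varphi=0$ has no nonzero solution in any differential field extension of $k(x)$ exactly when there are $G_i\in B_n$ with
\begin{equation}\label{bezout}
1=G_1L_1+\dots+G_sL_s .
\end{equation}
The order of such an identity measures how often the equations must be differentiated before $\varphi=0$ follows by linear algebra. For constant coefficients this is the usual B\'ezout equation.

Doubly exponential upper bounds for general ideal membership in $A_n$ and $B_n$ are due to Grigoriev \cite{Grigoriev}, Chistov and Grigoriev \cite{CG}, and Aschenbrenner and Leykin \cite{AL}. The last authors obtain the degree bound $2(d^2/2+d)^{2^{2n-1}}$ in $A_n$. Doubly exponential lower bounds are known in the general differential Nullstellensatz \cite{GKO}, where inhomogeneous equations are allowed and can express ideal membership directly. For the equation (\ref{bezout}), however, we know of no published lower bound beyond the commutative one, of order $d^n$.

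We settle the question. Let $\nu(n,d)$ be the least integer such that, whenever (\ref{bezout}) is solvable for operators $L_i\in B_n$ of order at most $d$, it has a solution with $\ord G_iL_i\le\nu(n,d)$ for all $i$.

\begin{mainthm}\label{T1}
For $n\ge2$ and $d\ge n\,2^{n+4}$,
\[
\bigl(2^{-n-4}\,d^2\bigr)^{2^{n-2}}\ \le\ \nu(n,d)\ \le\ \bigl(4\,d^2\bigr)^{2^{n-2}} .
\]
The upper bound holds for all $n\ge1$ and $d\ge2$. The lower bound is witnessed by operators in $A_n$ of total degree at most $d$ which generate the unit left ideal of $A_n$.
\end{mainthm}

So Koll\'ar's exponent $n$ becomes exactly $2^{n-1}$. The two first differ in three variables, where $d^3$ is replaced by $d^4$. The doubly exponential growth persists in bounded degree.

\begin{mainthm}\label{T2}
Let $m\ge1$ and $n=7m+4$. There are $O(n^2)$ operators $L_i\in A_n$ of total degree at most $4$ which generate the unit left ideal of $A_n$, and for which every identity $(\ref{bezout})$ in $B_n$ has $\max_i\ord G_iL_i\ge2^{2^{m-1}}$.
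\end{mainthm}

The natural setting for the sparse question is the quantum torus $Q_n$. It is generated by $x_i^{\pm1},\sigma_i^{\pm1}$ for $1\le i\le n$, where $\sigma_ix_i=q\,x_i\sigma_i$ for a fixed $q\in k^*$ and generators with different indices commute. Its elements are linear $q$--difference operators, and they have supports in $\mathbb Z^{2n}$. For $q=1$ it is the ring of Laurent polynomials.

\begin{mainthm}\label{T3}
Assume that $q$ is not a root of unity. Let $m\ge1$, $n=7m+4$ and $\cP=\{a\in\RR^{2n}:\|a\|_1\le8\}$. There are $L_i\in Q_n$ supported in $\cP$ which generate the unit left ideal, and such that in every identity $(\ref{bezout})$ in $Q_n$ some $G_iL_i$ has an exponent of absolute value at least $\frac12\,2^{2^{m-1}}$.
\end{mainthm}

The unmixed volume of $\cP$ is only $256^n$. Hence no dilation factor of the form $n^{O(n)}\,\cU^{O(1)}$ can work. Finally, the difficulty belongs to the decision problem itself, whatever certificates are used.

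\begin{mainthm}\label{T4}
Let $k=\QQ$. Given $L_1,\dots,L_s\in A_n$, it is EXPSPACE--complete to decide whether $(\ref{bezout})$ is solvable in $A_n$, and likewise in $B_n$. Hardness holds under the promise that either $(\ref{bezout})$ is solvable in $A_n$ or the $L_i$ have a common nonzero polynomial solution.
\end{mainthm}

Because of the promise, the existence of a nonzero solution is EXPSPACE--hard for polynomials, power series, smooth functions and distributions alike.

All the lower bounds come from one lemma, which describes a small linear system that applies a given operator doubly exponentially many times and has no parasitic solutions. The plan of squaring a quantity at each level while using the previous level only once goes back to Lipton \cite{Lipton} and to Mayr and Meyer \cite{MM}. The absence of parasitic solutions is what lets us reach the unit ideal, and it depends on the relation $\partial x-x\partial=1$. The upper bound follows Dub\'e's method of Macaulay constants \cite{Dube}, carried over to operators in \cite{AL} and \cite{CG}. We run it through Gotzmann's theorem, in a form which gives the exact exponent.

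Our results do not improve the commutative bounds. They also leave open the exact exponent for the \emph{total degree} of (\ref{bezout}) in $A_n$, which we only place between $2^{n-1}$ and $2^{2n-1}$.

Section 1 contains the main lemma. Section 2 derives the lower bound in Theorem~\ref{T1} and Theorems \ref{T2} and \ref{T3}. Section 3 treats the upper bound and Theorem \ref{T4}.

\setcounter{section}{-1}
\section{Notations and Conventions}

Ideals and modules over noncommutative rings are left ideals and left modules. The \emph{order} of an operator is its degree in the $\partial_i$. The \emph{degree} of an element of $A_n$ is its total degree in the $x_i$ and the $\partial_i$.

The scalar $q\in k^*$ is either $1$ or not a root of unity, and it is $1$ whenever we deal with $A_n$ or $B_n$. We put $[i]=1+q+\dots+q^{i-1}$ and $[i]!=[1]\cdots[i]$. The scalars $[0],[1],[2],\dots$ are pairwise distinct.

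A \emph{Weyl pair} on a $k$--vector space $V$ is a pair of endomorphisms $(x,\partial)$ with $\partial x-q\,x\partial=1$. A \emph{switch} is a pair of endomorphisms $(y,\eta)$ such that $\eta yv=v$ whenever $\eta v=0$. Every Weyl pair is a switch. There is also a switch on the plane $k^2$ with basis $\epsilon_0,\epsilon_1$, given by
\[
y\epsilon_0=\epsilon_1,\qquad \eta\epsilon_1=\epsilon_0,\qquad y\epsilon_1=\eta\epsilon_0=0 .
\]

Elements $L_1,\dots,L_s$ of a ring $\cA$ generate the unit ideal if and only if the equations $L_i\varphi=0$ force $\varphi=0$ in every $\cA$--module. For the ``if'' part, take for $\varphi$ the class of $1$ in $\cA/\sum\cA L_i$.

\section{Iterating an Operator with a Small Linear System}

We begin with Taylor's formula. For $q=1$ this is the elementary step in the proof of Kashiwara's theorem on modules supported on a hyperplane.

\begin{lem}\label{taylor}
Let $(x,\partial)$ be a Weyl pair on $V$. Then $\partial x^i\beta=[i]\,x^{i-1}\beta$ for $\beta\in\ker\partial$ and $i\ge1$. Every $b\in\ker\partial^{K+1}$ can be written uniquely as $b=\sum_{i=0}^Kx^i\beta_i$ with $\beta_i\in\ker\partial$, and then $\partial^Kb=[K]!\,\beta_K$.
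\end{lem}

\begin{proof}
The first formula follows from $\partial x^i=q^ix^i\partial+[i]\,x^{i-1}$. It implies the last one, and so uniqueness follows by descending induction on $i$. For existence put $\beta_K=\partial^Kb/[K]!$. Then $\partial^K$ kills $b-x^K\beta_K$, and we use induction on $K$.
\end{proof}

Fix integers $m\ge0$ and $e,\ell\ge1$. Define
\[
R_0=\ell,\qquad K_j=e\,R_j,\qquad R_{j+1}=R_j\,(K_j+1).
\]
Thus $K_0=e\ell$ and $K_{j+1}=K_j(K_j+1)$. In particular $K_m\ge(e\ell)^{2^m}$. If $e=\ell=1$ and $m\ge1$, then $K_m=R_m$ is even and at least $2^{2^{m-1}}$.

Let $V$ carry Weyl pairs $(x_j,\partial_j)$ and switches $(y_j,\eta_j)$ for $1\le j\le m$, and an endomorphism $T$. We assume that members of different pairs, among these $2m$ pairs, commute, and that $T$ commutes with all of them. Put
\[
T_m=T,\qquad T_{j-1}=(1-y_j\eta_j)\,T_j+y_j\eta_j\,\partial_j^{\,e},
\qquad
V_j=\bigcap_{i\le j}(\ker\partial_i\cap\ker\eta_i),
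\]
with $V_0=V$. The operator $T_j$ commutes with $x_i,\partial_i,y_i,\eta_i$ for $i\le j$. By the definition of a switch,
\begin{equation}\label{parallel}
T_{j-1}(v+y_jv')=T_jv+y_j\,\partial_j^{\,e}v'\qquad\text{for }v,v'\in\ker\eta_j .
\end{equation}
So $T_{j-1}$ performs two tasks side by side.

Consider unknowns $f_0,g_0$ and $f_j,g_j,b_j,u_j$ $(1\le j\le m)$ in $V$. They are subject to the equation
\[
g_0=T_0^{\,\ell}f_0 \tag{$E_0$}
\]
and, for $1\le j\le m$, to the equations
\[
\left\{
\begin{array}{l}
\partial_if_j=\eta_if_j=0\quad(1\le i\le j),\qquad \partial_jg_j=\eta_jb_j=\eta_ju_j=0,\\[1.5mm]
f_{j-1}=b_j+y_jb_j,\qquad g_{j-1}=u_j+y_jf_j,\\[1.5mm]
g_j=\bigl(x_j\partial_j-[K_{j-1}+1]\bigr)(x_jb_j-u_j).
\end{array}
\right. \tag{$E_j$}
\]
One of the two tasks in (\ref{parallel}) will force $b_j$ to be a polynomial in $x_j$. The other will act on all its coefficients at once, and the last equation feeds the output at each coefficient into the next one.

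\begin{mainlem}\label{main}
For $0\le j\le m$, the map sending a solution of $(E_0),\dots,(E_j)$ to its component $f_j$ is a linear bijection onto $V_j$. Moreover, there is a constant $\gamma_j\in k^*$ such that every solution satisfies
\[
g_j=\gamma_j\,T_j^{R_j}f_j .
\]
\end{mainlem}

\begin{proof}
The case $j=0$ is clear. Let $j\ge1$ and assume the statement for $j-1$. We drop the index $j$ from $x_j,\partial_j,y_j,\eta_j,b_j,u_j$, and we write
\[
R=R_{j-1},\qquad K=K_{j-1},\qquad \gamma=\gamma_{j-1},\qquad U=\gamma\,T_j^R .
\]

Take a solution of $(E_0),\dots,(E_j)$. Then $f_j\in V_j$. The inductive hypothesis and (\ref{parallel}) give
\[
u+yf_j=g_{j-1}=\gamma\,T_{j-1}^R(b+yb)=Ub+y\,(\gamma\,\partial^Kb).
\]
The four vectors $u$, $f_j$, $Ub$ and $\partial^Kb$ lie in $\ker\eta$. Applying $\eta$ we find
\begin{equation}\label{two}
f_j=\gamma\,\partial^Kb,\qquad\text{and hence}\qquad u=Ub .
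\end{equation}
Since $\partial f_j=0$, Lemma \ref{taylor} gives $b=\sum_{i=0}^Kx^i\beta_i$ with $\beta_i\in\ker\partial$. Therefore
\[
xb-u=x^{K+1}\beta_K+\sum_{i=1}^Kx^i(\beta_{i-1}-U\beta_i)-U\beta_0 .
\]
The operator $x\partial$ acts on $x^i\ker\partial$ as the scalar $[i]$. So the last equation of $(E_j)$ reads
\begin{equation}\label{euler}
g_j=[K+1]\,U\beta_0+\sum_{i=1}^K\bigl([i]-[K+1]\bigr)\,x^i(\beta_{i-1}-U\beta_i).
\end{equation}
Now $g_j\in\ker\partial$, and the uniqueness in Lemma \ref{taylor} forces $\beta_{i-1}=U\beta_i$ for $1\le i\le K$. Together with (\ref{two}) this yields
\begin{equation}\label{beta}
\beta_i=\frac{U^{K-i}f_j}{\gamma\,[K]!},
\qquad
g_j=[K+1]\,U\beta_0=\frac{[K+1]\,\gamma^K}{[K]!}\;T_j^{R(K+1)}f_j .
\end{equation}
This is the required formula for $g_j$. It also shows that $f_j$ determines $b$, $u$ and $f_{j-1}$, and by induction the whole solution.

Conversely, let $f_j\in V_j$. Define $\beta_i$ and $g_j$ by (\ref{beta}); they lie in $V_j$. Put $b=\sum x^i\beta_i$ and $u=Ub$. These are killed by $\eta$, and $f_{j-1}:=b+yb$ lies in $V_{j-1}$. Extend $f_{j-1}$ to a solution of $(E_0),\dots,(E_{j-1})$. By (\ref{parallel}) it satisfies $g_{j-1}=Ub+y(\gamma\,\partial^Kb)=u+yf_j$. The computation leading to (\ref{euler}) verifies the last equation of $(E_j)$.
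\end{proof}

\begin{exmp}
Let $q=m=e=\ell=1$. The system says that $\partial f_1=0$, $\partial b=f_1$ and $u=Tb$. Thus $b=\beta_0+xf_1$ and $g_1=2T\beta_0-x(\beta_0-Tf_1)$. The condition $\partial g_1=0$ gives $g_1=2\,T^2f_1$. With $m=2,3,4$ we obtain nonzero multiples of $T^6$, $T^{42}$ and $T^{1806}$.
\end{exmp}

\section{Lower Bounds in the B\'ezout Equation}

We shall bound orders from below by exhibiting very good approximate solutions of systems that have no nonzero solution.

\begin{lem}\label{approx}
Let $L_1,\dots,L_s\in A_n$, let $z$ be one of the variables and let $K\ge1$. Suppose that for every $z_0\in k$ there is a polynomial $\varphi$, not divisible by $z-z_0$, such that $L_i\varphi=0$ for $i<s$ and $(z-z_0)^{K-1}$ divides $L_s\varphi$. Then every identity $(\ref{bezout})$ in $B_n$ has $\ord G_s\ge K-1$.
\end{lem}

\begin{proof}
Choose $z_0$ so that $z-z_0$ divides no denominator of the coefficients of $G_s$. The identity gives $\varphi=G_s(L_s\varphi)$. If $\ord G_s<K-1$, the right-hand side vanishes along $z=z_0$, while the left-hand side does not.
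\end{proof}

In the two differential constructions below we take $T=\partial_z^{\,e}$ and $K=K_m$, and we add to $(E_0),\dots,(E_m)$ the equations
\begin{equation}\label{close}
g_m=0,\qquad(\partial_z-1)f_m=0 .
\end{equation}
By Main Lemma \ref{main} the first one says that $\partial_z^Kf_m=0$. With the second it gives $f_m=0$, and then all the unknowns vanish. On the other hand the polynomial
\begin{equation}\label{exp}
F=\sum_{i<K}\frac{(z-z_0)^i}{i!}
\end{equation}
satisfies $F(z_0)=1$, $\partial_z^KF=0$ and $(\partial_z-1)F=-(z-z_0)^{K-1}/(K-1)!$.

It remains to rewrite the system with a single unknown. We first do this economically in the number of variables, by storing all the switches and all the unknowns in one variable.

\begin{thm}\label{lower}
Let $n\ge2$ and $d\ge n\,2^{n+4}$. There are operators $L_i\in A_n$ of degree at most $d$ which generate the unit ideal of $A_n$, and for which every identity $(\ref{bezout})$ in $B_n$ has $\max_i\ord G_iL_i\ge(2^{-n-4}d^2)^{2^{n-2}}$.
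\end{thm}

\begin{proof}
Put $m=n-2$ and call the variables $x_1,\dots,x_m,z,w$. Let $A_{n-1}$ be the Weyl algebra in $x_1,\dots,x_m,z$. Take
\[
e=\lfloor d/2\rfloor,\qquad \ell=\lfloor d/2^{m+4}\rfloor .
\]
Then $\ell\ge4n$ and $e\ell\ge2^{-n-4}d^2$, so that $K=K_m\ge(2^{-n-4}d^2)^{2^{n-2}}$.

Let $C=(k^2)^{\otimes m}$, with the switch $(y_j,\eta_j)$ acting on the $j$th factor. Introduce $\ell-1$ further unknowns for $T_0f_0,\dots,T_0^{\ell-1}f_0$, so that $(E_0)$ becomes a chain of $\ell$ equations of the form $v'=T_0v$. The system $(E_0),\dots,(E_m)$, (\ref{close}) now has $p=4m+\ell+1\le2\ell$ unknowns $v_1,\dots,v_p$. Each equation has the form
\begin{equation}\label{row}
\sum_i\Lambda_iv_i=0,\qquad\Lambda_i\in\End(C)\otimes A_{n-1},\quad\deg\Lambda_i\le e .
\end{equation}

Put $W=k^p\otimes C$ and $D=\dim W=2^mp$, so that $4D\le d/2$. Identify the standard basis of $W$ with $1,w,\dots,w^{D-1}$. Let $M$ be an $A_n$--module and let $M_0$ be the kernel of $\partial_w$ on $M$, which is an $A_{n-1}$--module. By Lemma \ref{taylor},
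\[
\ker\partial_w^D=\bigoplus_{a<D}w^aM_0=W\otimes M_0=V^p,\qquad\text{where }V=C\otimes M_0 .
\]
For $0\le a,b<D$ define
\[
P_{ab}=w^a\Bigl(\sum_{i<D}\frac{(-w)^i\partial_w^i}{i!}\Bigr)\frac{\partial_w^b}{b!} .
\]
For $\beta\in M_0$ and $c<D$, the middle factor multiplies $w^c\beta$ by $\sum_i(-1)^i\binom ci$. Hence $P_{ab}$ sends $w^b\beta$ to $w^a\beta$ and kills $w^c\beta$ for $c\ne b$. So the $P_{ab}$ act on $\ker\partial_w^D$ as the matrix units of $\End(W)$. Their degree is less than $4D$.

Regard an equation (\ref{row}) as the $p\times p$ matrix with first row $(\Lambda_1,\dots,\Lambda_p)$ and all other rows zero. This is an element of $\End(W)\otimes A_{n-1}$. Replacing the matrix units by the $P_{ab}$ turns it into an element of $A_n$ of degree at most $e+4D\le d$. Let $L_1,\dots,L_s$ consist of $\partial_w^D$ and these operators, with $L_s$ corresponding to $(\partial_z-1)f_m=0$.

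The common solutions of the $L_i$ in $M$ are exactly the solutions of the system in $V$. They are therefore zero, and the $L_i$ generate the unit ideal of $A_n$.

Now take $M=k[x_1,\dots,x_m,z,w]$ and $z_0\in k$. By Main Lemma \ref{main}, the vector $f_m=\epsilon_0^{\otimes m}\otimes F\in V_m$ extends to a solution of $(E_0),\dots,(E_m)$, and this solution has $g_m=0$. Let $\varphi\in M$ be the corresponding polynomial. It is killed by $L_1,\dots,L_{s-1}$, and $L_s\varphi$ is divisible by $(z-z_0)^{K-1}$. One of the coefficients of $\varphi$ with respect to $w$ is $F$, so $z-z_0$ does not divide $\varphi$. Since $\ord L_s\ge1$, Lemma \ref{approx} gives $\ord G_sL_s\ge K$.
\end{proof}

This proves the lower bound in Theorem \ref{T1}. We turn to a second encoding, which uses more variables but keeps the degree bounded.

Take $e=\ell=1$. Give each switch a variable $y_j$ of its own, so that $(y_j,\eta_j)$ is a Weyl pair. Replace $(E_0)$ by the equivalent equations
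\[
t_m=Tf_0,\qquad t_{j-1}=(1-y_j\eta_j)\,t_j+y_j\eta_j\partial_jf_0\quad(1\le j\le m),\qquad g_0=t_0 ,
\]
in which the new unknown $t_j$ is forced to equal $T_jf_0$. Together with $(E_1),\dots,(E_m)$ they form a system which we call $\Sigma_m(T)$. It has $5m+3$ unknowns and $O(m^2)$ equations, and Main Lemma \ref{main} applies to it. Apart from $T$, its coefficients have degree at most $3$.

Any system of equations $\sum_i\Lambda_iv_i=0$ in unknowns $v_1,\dots,v_p$ has a \emph{scalar form}. We adjoin variables $w_1,\dots,w_p$, with Weyl pairs $(w_i,\delta_i)$, and take the operators
\[
1-\sum_iw_i\delta_i\qquad\text{and}\qquad\sum_i\Lambda_i\delta_i\quad\text{(one for each equation)} .
\]

\begin{lem}\label{scalar}
If a system has only the zero solution in every module, then its scalar form generates the unit ideal. If $v_1,\dots,v_p$ are (Laurent) polynomials not involving the $w_i$, then $\varphi=\sum w_iv_i$ is killed by $1-\sum w_i\delta_i$, and $(\sum\Lambda_i\delta_i)\varphi=\sum\Lambda_iv_i$.
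\end{lem}

\begin{proof}
If $\varphi$ is killed by the scalar form, then the $\delta_i\varphi$ solve the system. So they vanish, and $\varphi=\sum w_i\delta_i\varphi=0$. The second assertion follows from $\delta_i(\sum_j w_jv_j)=v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take the scalar form of the system consisting of $\Sigma_m(\partial_z)$ and (\ref{close}), with $L_s$ corresponding to $(\partial_z-1)f_m=0$. It involves $2m+1+(5m+3)=n$ variables, has degree at most $4$, and generates the unit ideal by Lemma \ref{scalar}.

Given $z_0$, extend $f_m=F$ to a solution $(v_i)$ of $\Sigma_m(\partial_z)$ in $k[x,y,z]$, and put $\varphi=\sum w_iv_i$. This polynomial satisfies the hypothesis of Lemma \ref{approx}. Hence $\ord G_sL_s\ge K_m\ge2^{2^{m-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For each variable $x$ of the quantum torus, with partner $\sigma$, put $\partial=(q-1)^{-1}x^{-1}(\sigma-1)$. Then $\partial x-q\,x\partial=1$. Using these Weyl pairs, take the scalar form of the system consisting of $\Sigma_m(\partial_z)$ and
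\[
g_m=0,\qquad(\sigma_z+1)f_m=0 ,
\]
with $L_s$ corresponding to the last equation. Each $L_i$ is a linear combination of products of at most four elements of the form $x$, $\sigma$ or $\partial$. So it is supported in $\cP$.

Let $K=K_m$. A solution of the system in any module has $\partial_z^Kf_m=0$. Thus $f_m=\sum_{i<K}z^i\beta_i$ with $\sigma_z\beta_i=\beta_i$, and the last equation becomes $\sum(q^i+1)z^i\beta_i=0$. No $q^i+1$ vanishes, so $f_m=0$ by Lemma \ref{taylor}. By Main Lemma \ref{main} and Lemma \ref{scalar}, the $L_i$ generate the unit ideal.

The ring $Q_n$ acts on Laurent polynomials, where $\sigma_z$ substitutes $qz$ for $z$, and similarly for the other variables. By interpolation choose $F\in k[z]$ of degree less than $K$ with
\[
F(q^i)=(-1)^i\qquad\text{for }-K/2<i\le K/2 .
\]
Then $\partial_z^KF=0$, and $H=(\sigma_z+1)F$ vanishes at $q^i$ for $|i|<K/2$. Extend $f_m=F$ to a solution $(v_i)$ of $\Sigma_m(\partial_z)$ and put $\varphi=\sum w_iv_i$. An identity (\ref{bezout}) gives $\varphi=G_sH$.

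Suppose that all exponents of $\sigma_z$ in $G_s$ had absolute value less than $K/2$. Then $G_sH$ would vanish at $z=1$. But $\varphi$ does not, because $F(1)=1$. So $G_s$ has an exponent of $\sigma_z$ of absolute value at least $K/2$. The same holds for $G_sL_s$, since $Q_n$ is a domain graded by this exponent, and the exponents occurring in $L_s$ are $0$ and $1$.
\end{proof}

\section{Upper Bounds and Complexity}

We prove the upper bound in a setting that covers both order and degree. Let $\cA$ be a ring containing a field $\FF$, not necessarily central, with a basis $\{\xi^\alpha\}_{\alpha\in\NN^r}$ as a left $\FF$--vector space, where $r\ge1$ and $\xi^0=1$. Let $\cA_t$ be the span of the $\xi^\alpha$ with $|\alpha|\le t$. We assume that
\begin{equation}\label{pbw}
(a\,\xi^\alpha)(b\,\xi^\beta)\in\FF^*\xi^{\alpha+\beta}+\cA_{|\alpha|+|\beta|-1}
\qquad\text{for }a,b\in\FF^* .
\end{equation}
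The main examples are $B_n$ filtered by order, with $\FF=k(x)$ and $r=n$, and $A_n$ filtered by degree, with $\FF=k$ and $r=2n$.

We use Gotzmann's theorem \cite{Gotzmann} in the following form. The Hilbert polynomial of a closed subscheme $Y$ of a projective space can be written as
\[
P_Y(t)=\sum_{i=0}^{b-1}\binom{t-i+\lambda_i-1}{\lambda_i-1},\qquad\lambda_0\ge\dots\ge\lambda_{b-1}\ge1,
\]
and the saturated ideal of $Y$ is $b$--regular. In particular this ideal is generated in degrees at most $b$, and the Hilbert function satisfies $H_Y(t)=P_Y(t)$ for $t\ge b$. For empty $Y$ we have $b=0$. We write $n_j(Y)$ for the number of indices $i$ with $\lambda_i\ge j$, so that $b=n_1(Y)$.

\begin{thm}\label{upper}
Let $d\ge2$ and $N=(2d)^{2^{r-1}}$. If $L_1,\dots,L_s\in\cA_d$ generate the unit ideal, then $1=\sum G_iL_i$ with $G_i\in\cA_{N-d}$.
\end{thm}

\begin{proof}
Let $\cR=\bigoplus_t\cA_th^t\subseteq\cA[h]$, where $h$ is a central variable, and let $S=\FF[X_0,\dots,X_r]$. We match the basis element $\xi^\alpha h^t$ of $\cR$ with the monomial $X_0^{t-|\alpha|}X^\alpha$ of $S$. In each degree we order these monomials first by $|\alpha|$ and then lexicographically in $\alpha$. By (\ref{pbw}), leading monomials are multiplicative. Hence $\cR$ is a domain, and the leading monomials of a graded ideal of $\cR$ span a monomial ideal of $S$ with the same Hilbert function.

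We may assume that $L_1\ne0$. Put $\cI_i=\sum_{j\le i}\cR\,L_jh^d$, and let $J\subseteq S$ be the monomial ideal of $\cI_s$. For $i\ge2$, the module $\cI_i/\cI_{i-1}$ is generated by one element of degree $d$. Let $J_i\subseteq S$ be the monomial ideal of the annihilator of that element. Counting dimensions in $\cR/\cI_1$ gives
\begin{equation}\label{hilbert}
H_{S/J}(t)+\sum_{i\ge2}H_{S/J_i}(t-d)=\binom{t+r}{r}-\binom{t-d+r}{r}\qquad(t\ge d).
\end{equation}
Let $Y=\Proj S/J$. Let $Z$ be the disjoint union of the schemes $\Proj S/J_i$, placed in disjoint linear subspaces of a larger projective space. The right-hand side of (\ref{hilbert}) is a polynomial in $t$ of degree $r-1$, and it equals $P_Y(t)+P_Z(t-d)$. In particular $n_{r+1}(Y)=n_{r+1}(Z)=0$. Put
\[
a_j=d+n_j(Z),\qquad b_j=n_j(Y),\qquad c_j=a_j+b_j\qquad(1\le j\le r+1).
\]

We claim that $c_j\le C_j:=(2d)^{2^{r-j}}$ for $1\le j\le r$. Pass to generating series in a variable $\tau$, and put $\varepsilon=1-\tau$. Modulo polynomials, the $i$th term of $P_Y$ has the series $\tau^i\varepsilon^{-\lambda_i}$, and $\lambda_i=l$ exactly when $b_{l+1}\le i<b_l$. Treating $P_Z(t-d)$ in the same way, we get
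\[
\sum_{l=1}^r\frac{\tau^{a_{l+1}}-\tau^{a_l}+\tau^{b_{l+1}}-\tau^{b_l}}{\varepsilon^{\,l+1}}
\equiv\frac{1-\tau^d}{\varepsilon^{\,r+1}}\pmod{\QQ[\varepsilon]} .
\]
Compare the coefficients of $\varepsilon^{-j}$. The terms with $l<j$ contribute nothing, and the term $l=j$ contributes $c_j-c_{j+1}$. For $l>j$ and $i=l+1-j$, the contribution has absolute value at most $\binom{a_l}{i}+\binom{b_l}{i}\le\binom{c_l}{i}$. Therefore
\[
c_j\le c_{j+1}+\binom{d}{r+1-j}+\sum_{l=j+1}^r\binom{c_l}{l+1-j}.
\]
As $c_{r+1}=d$, this gives $c_r\le2d$. Let $j<r$, so that $C_j\ge16$, and assume the claim for larger indices. Using $i\le2^{i-1}$ we find
\[
c_{j+1}+\binom{c_{j+1}}2\le\frac{C_j+\sqrt{C_j}}2\le\frac58\,C_j,
\qquad
\binom d{r+1-j}\le\frac18\,C_j,
\]
\[
\sum_{l=j+2}^r\binom{c_l}{l+1-j}\le C_j\sum_{i\ge3}\frac1{i!}\le\frac14\,C_j .
\]
Adding these proves the claim. In particular $a_1+b_1\le N$.

By Gotzmann's theorem we now have
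\[
H_{S/J}(N)\ge H_Y(N)=P_Y(N),\qquad
\sum_{i\ge2}H_{S/J_i}(N-d)\ge H_Z(N-d)=P_Z(N-d).
\]
The second inequality holds because the coordinate ring of $Z$ embeds in the product of those of its parts. By (\ref{hilbert}) the sum of the two inequalities is an equality. So $J$ agrees in degree $N$ with its saturation $J^{\rm sat}$.

Since the $L_i$ generate the unit ideal, $\cI_s$ contains a power of $h$, and $J$ contains a power of $X_0$. The monomial ideal $J^{\rm sat}$ is generated in degrees at most $b_1\le N$, so it contains $X_0^N$. Hence $X_0^N\in J$. This is the smallest monomial of degree $N$, and therefore $h^N\in\cI_s$. Setting $h=1$ finishes the proof.
\end{proof}

For $\cA=B_n$ this completes the proof of Theorem \ref{T1}. For $\cA=A_n$ it gives the degree bound $(2d)^{2^{2n-1}}$.

\medskip

We come to Theorem \ref{T4}. Operators are given as sums of terms $c\,x^\alpha\partial^\beta$, with the exponents written in unary.

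We reduce from the coverability problem for Petri nets. An instance consists of a finite set of rules $(\alpha,\beta)\in\NN^r\times\NN^r$ and two vectors $\mu_0,\mu_1\in\NN^r$, all written in unary. A rule transforms a vector $\mu\ge\alpha$ into $\mu-\alpha+\beta$. The question is whether some $\mu\ge\mu_1$ can be reached from $\mu_0$. This problem is EXPSPACE--hard by Lipton's construction \cite{Lipton}. By Rackoff's theorem \cite{Rackoff}, a positive instance of size $\rho$ has a solution with at most $2^{2^{O(\rho\log\rho)}}$ steps.

\begin{proof}[Proof of Theorem \ref{T4}]
We first show that both problems lie in EXPSPACE, by the argument of \cite{Mayr}. Theorem \ref{upper} turns (\ref{bezout}) into a linear system of doubly exponential size, each entry of which can be computed in exponential time. Its solvability is a comparison of two ranks.

For $A_n$ the system is over $\QQ$. The rank of a rational matrix can be computed in polylogarithmic parallel time \cite{Mulmuley}, and so in space polylogarithmic in its size. For $B_n$ the entries are polynomials of degree at most $d=\max_i\deg L_i$. The rank over $\QQ(x)$ of such a matrix with $E$ rows is its maximal rank at the points of $\{0,\dots,dE\}^n$. These points can be enumerated in exponential space.

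For hardness, take an instance of coverability. Choose $m$, polynomial in its size, such that $K_m$ (for $e=\ell=1$) exceeds Rackoff's bound. In new variables $z=(z_1,\dots,z_r)$ put
\[
T=1+\sum_{(\alpha,\beta)}z^\beta\partial_z^\alpha,
\qquad
P=\partial_z^{\mu_1}\,T^{K_m}(z^{\mu_0})\in\QQ[z],
\]
where the sum runs over the rules. No cancellation occurs in $T^{K_m}(z^{\mu_0})$, so its support is the set of vectors reachable from $\mu_0$ in at most $K_m$ steps. Thus the instance is positive if and only if $P\ne0$.

To the system $\Sigma_m(T)$ add an unknown $v$ and the equations
\[
f_m=z^{\mu_0}v,\qquad\partial_{z_i}v=0\quad(1\le i\le r),\qquad\partial_z^{\mu_1}g_m=0 .
\]
The constants $K_{j-1}$ in $(E_j)$ are too long to write down, so we produce them as eigenvalues. Adjoin variables $\zeta_1,\dots,\zeta_m$ and put $\theta_j=\zeta_j\partial_{\zeta_j}$. Replace $K_{j-1}$ by $\theta_j$ in $(E_j)$, and require that every unknown be killed by
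\[
\theta_1-1\qquad\text{and}\qquad\theta_{j+1}-\theta_j(\theta_j+1)\quad(1\le j<m).
\]
In any module these conditions confine the unknowns to the subspace $V$ on which $\theta_j=K_{j-1}$ for all $j$. This subspace is stable under all the other operators involved, and on it we recover $\Sigma_m(T)$. Let $L_1,\dots,L_s$ be the scalar form of the resulting system. It can be written down in polynomial time.

Suppose that $P\ne0$, and take a solution of the system in any module. As the $\partial_{z_i}$ kill $v$, Main Lemma \ref{main} gives
\[
0=\partial_z^{\mu_1}g_m=\gamma_m\,\partial_z^{\mu_1}T^{K_m}z^{\mu_0}v=\gamma_m\,P(z)\,v .
\]
Apply $\partial_z^\mu$, where $z^\mu$ is a monomial of $P$ of maximal degree. We get $v=0$. Then $f_m=0$, and all the unknowns vanish. By Lemma \ref{scalar} the $L_i$ generate the unit ideal of the Weyl algebra.

Suppose that $P=0$. In the polynomial ring $\QQ[x,y,z,\zeta]$ take $v=\prod_j\zeta_j^{K_{j-1}}$. Then $f_m=z^{\mu_0}v$ lies in $V_m$. So it extends to a solution of $\Sigma_m(T)$ in $V$, and $\partial_z^{\mu_1}g_m=\gamma_mPv=0$. Lemma \ref{scalar} gives a nonzero polynomial killed by all the $L_i$. Hence (\ref{bezout}) has no solution, even in $B_n$.
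\end{proof}

\end{document}
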